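\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Density estimates by a barrier]{A Barrier Proof of the Density Estimates for SDEs Driven by Tempered Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's results on weak uniqueness and two sided density estimates for SDEs with a tempered stable noise, whose spectral measure may be singular. The parametrix is needed only on the diagonal. The decay off the diagonal follows by optional stopping from an explicit supersolution. The tempering function passes from the noise to the solution without loss. We also correct the original statement in the cases where it fails.
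\end{abstract}

\maketitle

\section{Introduction}

We consider in $\R^d$ the stochastic differential equation
\begin{equation}\label{SDE}
X_s=x+\int_t^s F(u,X_u)\,du+\int_t^s\sigma(u,X_{u^-})\,dZ_u .
\end{equation}
Here $Z$ is a symmetric L\'evy process whose L\'evy measure $\nu$ is dominated by a tempered stable one:
\begin{equation}\label{DOM}
\nu(dz)\le \bar q(|z|)\,m(dz),\qquad
m(A)=\int_{S^{d-1}}\int_0^\infty \ind_A(r\vartheta)\frac{dr}{r^{1+\alpha}}\,\mu(d\vartheta).
\end{equation}
Our aim is a short and self-contained proof of the density estimates of Huang \cite{H} for this equation.

For the noise itself, the influence of the spectral measure $\mu$ on the decay of the density was described by Watanabe \cite{W} and by Bogdan and Sztonyk \cite{BS}, and that of the tempering function $\bar q$ by Sztonyk \cite{Sz}. Such bounds are usually carried over to variable coefficients by estimating a parametrix series pointwise, term by term. For kernels comparable to the isotropic one, see Kolokoltsov \cite{Ko}, Chen and Zhang \cite{CZ}, and Menozzi and Zhang \cite{MZ}. Singular spectral measures are treated in this way in \cite{H} and by Bogdan, Knopova and Sztonyk \cite{BKS}. These two papers are the closest to ours. The second deals with time independent kernels comparable to $m$, without drift or tempering.

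We estimate no iterated kernel pointwise. From the parametrix we take only uniqueness and the diagonal bounds, through a contraction in $L^1\cap L^\infty$. The main observation is that \emph{the expected upper bound, with its space scale multiplied by a large constant, is a supersolution away from the diagonal} (Lemma \ref{BARRIER}). Optional stopping then gives the polynomial decay, and a second stopping time gives the tempering. Thus we need no convolution inequality between heat kernel bounds, no comparison of densities frozen at different points, and no previous density estimate for $Z$. The tempering never enters the parametrix.

Several ingredients are borrowed. Freezing along the flow of the drift goes back to \cite{KMM,DM}. Proving uniqueness from a single parametrix step is the idea of Bass and Perkins \cite{BP}, see also \cite{M}. Integral and uniform norms of the parametrix kernel are used by Knopova, Kulik and Schilling \cite{KKS}. Lemma \ref{JUMP} is a version of an estimate in \cite[Section 2.1]{BKS}, and Lemma \ref{FROZEN} uses the splitting of jumps of \cite{BS,Sz}. The lower bound is the one jump argument of Chen and Kumagai \cite{CK}, also used in \cite{H}. For symmetric operators, off-diagonal bounds have been derived from diagonal ones by truncation or iteration \cite{BGK,KKK,KW}. Barriers with power decay are familiar in nonlocal reaction-diffusion equations \cite{CR}; we do not know of an earlier use of one for the present problem.

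We write \textbf{[H]} for the assumptions \textbf{[H-1]} to \textbf{[H-5]} below. All coefficients are Borel, and their bounds are uniform in time.

\begin{trivlist}
\item[\textbf{[H-1]}] $Z$ is symmetric, has no Gaussian part, and satisfies \eqref{DOM} with $\alpha\in(0,2)$, a finite measure $\mu$, and a non increasing $\bar q:[0,\infty)\to[0,\infty)$. For some $\gamma\in[1,d]$ with $\alpha+\gamma>d$,
\[
\mu\big(B(\vartheta,r)\cap S^{d-1}\big)\le Cr^{\gamma-1},\qquad \vartheta\in S^{d-1},\ r>0 .
\]
This contains the two cases of \cite{H}: \textbf{[H-1a]}, where $\mu$ has a bounded density and $\gamma=d$, and \textbf{[H-1b]}, where $\bar q$ is also \emph{doubling}, that is $\bar q(r)\le C\bar q(2r)$.

\item[\textbf{[H-2]}] Writing $\E e^{i\langle\xi,Z_t\rangle}=e^{t\varphi_Z(\xi)}$, we have $\varphi_Z(\xi)\le-c|\xi|^\alpha$ for $|\xi|>1$.

\item[\textbf{[H-3]}] $\sigma$ is bounded and $\eta$-H\"older continuous in space, $\eta\in(0,1)$. The drift is $F=F_0+b$, where $b$ is bounded, and $F_0$ is locally bounded and $\Lambda$-Lipschitz in space. If $\alpha\le1$, then $F_0=b=0$.

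\item[\textbf{[H-4]}] $\langle\xi,\sigma(t,x)\xi\rangle\ge\kappa^{-1}|\xi|^2$ for some $\kappa>1$. We enlarge $\kappa$ so that $\|\sigma\|,\|\sigma^{-1}\|\le\kappa$.

\item[\textbf{[H-5]}] Let $\nu_t(x,\cdot)$ be the image of $\nu$ under $\sigma(t,x)$. For Borel sets $A$ away from the origin,
\[
|\nu_t(x,A)-\nu_t(x',A)|\le C\big(1\wedge|x-x'|^{\eta(\alpha\wedge1)}\big)\int_A\bar q(|z|)\,m(dz).
\]
\end{trivlist}
The lower bound requires one more assumption.
\begin{trivlist}
\item[\textbf{[H-LB]}] There are a non increasing $\underline q:[0,\infty)\to[0,\infty)$ and a set $A_{low}\subset\R^d$ such that $\sigma(t,x)^{-1}A_{low}\subset A_{low}$ for all $(t,x)$, and
\[
\nu\big(B(z,r)\big)\ge c\,r^\gamma\,\underline q(|z|)\,|z|^{-\alpha-\gamma},\qquad z\in A_{low}\setminus\{0\},\ r>0 .
\]
\end{trivlist}

Let $\theta$ be the flow of $F_0$, so that $\partial_s\theta_{s,t}(x)=F_0(s,\theta_{s,t}(x))$ and $\theta_{t,t}(x)=x$. The drifts of \cite{H} correspond to $b=0$ or to $F_0=0$. In the latter case $\Lambda=0$ and $\theta$ is the identity. As $\nu$ is symmetric, the generator of \eqref{SDE} is $L_uf(x)=\langle F(u,x),\nabla f(x)\rangle+\A_{u,x}f(x)$, where
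\[
\A_{u,w}f(x)=\frac12\int\big(f(x+z)+f(x-z)-2f(x)\big)\,\nu_u(w,dz).
\]

\begin{theorem}[\textbf{Weak Uniqueness}]\label{UNIQ}
Under \textbf{[H]}, the martingale problem for $L$ has exactly one solution $\PP^{t,x}$ from each starting point $(t,x)$. Equivalently, \eqref{SDE} has a weak solution, unique in law. The family $(\PP^{t,x})$ is strong Markov.
\end{theorem}

\begin{theorem}[\textbf{Density Estimates}]\label{MAIN}
Assume \textbf{[H]} and fix $T>0$. For $0\le t<s\le T$, the law of $X_s$ under $\PP^{t,x}$ has a continuous density $p(t,s,x,\cdot)$. Put
\[
h=(s-t)^{1/\alpha},\qquad R=|y-\theta_{s,t}(x)|,\qquad \bar p=\frac{h^{-d}}{(1+R/h)^{\alpha+\gamma}} .
\]
\emph{(i)} For all $x,y\in\R^d$,
\begin{equation}\label{UB}
p(t,s,x,y)\le C\,\bar p\,\big(\bar q(cR)+\PP(|Z_T|>cR)\big).
\end{equation}
Hence $p\le C\,\bar p\,Q(cR)$ for every non increasing $Q\ge\bar q$ such that
\begin{equation}\label{TAIL}
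\PP(|Z_T|>r)\le C\,Q(cr),\qquad r\ge0 .
\end{equation}
One can take $Q=\bar q$ when $\bar q$ is doubling or exponential. In particular, $p\le C\,\bar p\,\bar q(R)$ under \textbf{[H-1b]}.

\noindent\emph{(ii)} Assume also \textbf{[H-LB]} and fix $c_*>0$. If $B(\theta_{t,s}(y)-x,r)\subset A_{low}$ for some $r\ge c_*h$, then
\begin{equation}\label{LB}
p(t,s,x,y)\ge c\,\bar p\,\underline q(CR)\,\min\Big(1,\frac{r}{\Lambda(s-t)R}\Big),
\end{equation}
where the minimum is $1$ if $\Lambda R=0$.
\end{theorem}

Let us compare this with \cite[Theorem 1.2]{H}, which does not hold in every case as printed.

The upper bound there has a non increasing factor $Q(r)$, equal to $\bar q(r)$ times $1$, $1\vee r^{\gamma-1}$, $1\vee r$ or $1\vee r\vee r^{\gamma-1}$. (The statement prints minima where the proof has maxima. With minima, $Q$ is non increasing only if $Q=\bar q$.) Under \textbf{[H-1b]} we obtain the smaller factor $\bar q$. Under \textbf{[H-1a]} we obtain $Q$ subject to \eqref{TAIL}. This condition is necessary, as one sees by integrating the claimed bound for $F=0$, $\sigma=I$. So for a given noise, either the bound of \cite{H} already fails for $X=Z$, or it is proved here for all coefficients. It does fail for $\bar q(r)=e^{-r^2}$, by Lemma \ref{TAILS}.

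For the lower bound, $r=c_*h$ is the hypothesis of \cite{H}, where the last factor of \eqref{LB} does not appear. That factor is bounded below if the drift is bounded, if $R$ stays bounded, or if $A_{low}=\R^d$ (take $r$ large). In general it cannot be removed. Finally, the boundedness in \textbf{[H-1a]} and the inverse of $\sigma$ in \textbf{[H-LB]} are not written in the hypotheses of \cite{H}, but its proofs use both, and both are needed. The counterexamples are in Remark \ref{COUNTER}.

\begin{remark}[On the constants]
The letters $c,C$ stand for positive constants, not always the same, which depend only on $T$, $\nu$, $c_*$ and the parameters in the assumptions. They depend on $b$ only through $\|b\|_\infty$. We write $f\asymp g$ for $cg\le f\le Cg$. The constants inside $\bar q$ and $\underline q$ are also present in \cite{H}, where they are omitted by convention.
\end{remark}

Section \ref{SETTING} derives the density and its diagonal bounds from an estimate on the parametrix. That estimate is proved in Subsections \ref{S_FROZEN} and \ref{S_KERNEL}. Subsections \ref{S_UNIQ}, \ref{S_UB} and \ref{S_LB} contain the proofs of Theorem \ref{UNIQ}, of the upper bound and of the lower bound.

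\section{The Parametrix Setting}\label{SETTING}

The solutions of the martingale problem are exactly the laws of the weak solutions of \eqref{SDE}, see \cite{Ku}. Let $X$ be one of them, started from $(t,x)$, and let $S$ be a stopping time with values in $[t,T]$. We use It\^o's formula and the compensation formula in the forms
\begin{align}
\E f(S,X_S)&=f(t,x)+\E\int_t^S(\partial_u+L_u)f(u,X_u)\,du,\label{ITO}\\
\E\sum_{t<u\le S}\psi(u,X_{u^-},\Delta X_u)&=\E\int_t^S\!\!\int\psi(u,X_u,z)\,\nu_u(X_u,dz)\,du.\label{COMP}
\end{align}
Here $\psi\ge0$ and the sum runs over the jump times. The functions $f,\nabla f,\nabla^2f$ are bounded and continuous, and $f$ is locally Lipschitz in time, with $\partial_uf$ continuous in space.

Given $(t,x)$ and $(s,y)$, we always write $x_u=\theta_{u,t}(x)$ and $y_u=\theta_{u,s}(y)$. By Gronwall's lemma all the maps $\theta_{u,v}$, $u,v\le T$, are $\Theta$-Lipschitz with $\Theta=e^{\Lambda T}$. Hence
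\begin{equation}\label{FLOW}
|x_u-y_u|\le\Theta\,|x_v-y_v|,\qquad u,v\in[0,T].
\end{equation}
Fix $\beta>0$ such that $\beta\le\eta(\alpha\wedge1)$ and $\beta<\alpha+\gamma-d$, and also $\beta\le\alpha-1$ if $\alpha>1$. Set $\omega=\beta/\alpha\in(0,1)$ and
\[
G^\lambda_h(z)=h^{-d}\big(1+|z|^2/h^2\big)^{-\lambda/2},\qquad G_h=G_h^{\alpha+\gamma},\qquad G_h'=G_h^{\alpha+\gamma-\beta}.
\]
The integrals of $G_h$ and $G'_h$ are finite and independent of $h$, and $|z|^\beta G_h(z)\le h^\beta G_h'(z)$.

We freeze $\sigma$ along the curve $(y_u)$ and add a small Gaussian noise. For $\eps\in[0,1]$ and $u<s$, let $g_u^\eps$ be the probability density with Fourier transform
\begin{equation}\label{FT}
\widehat{g_u^\eps}(\xi)=\exp\Big(\int_u^s\varphi_Z\big(\sigma(v,y_v)^*\xi\big)\,dv-\eps^2|\xi|^2\Big).
\end{equation}
For $\eps>0$ this extends to $u=s$, where it gives a Gaussian density $\phi_\eps$ which does not depend on $y$. Fix a smooth $\chi$ with $\ind_{B(0,1)}\le\chi\le\ind_{B(0,2)}$, and define
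\[
\tilde p_\eps(u,s,x,y)=(\chi g^\eps_u)(x-y_u),\qquad H_\eps(u,s,x,y)=(\partial_u+L_u)\tilde p_\eps(u,s,x,y),
\]
with $L_u$ acting on $x$. We drop the index $\eps$ when it is $0$. The cut-off $\chi$ takes care of the growth of $F_0$.

\begin{proposition}\label{KERNEL}
For $u<s$, the functions $\tilde p_\eps$ and $H_\eps$ are continuous in $(\eps,y)$. With $h=(s-u)^{1/\alpha}\vee\eps$,
\[
\tilde p_\eps(u,s,x,y)\le CG_h(x-y_u),\qquad |H_\eps(u,s,x,y)|\le C(s-u)^{\omega-1}G'_h(x-y_u).
\]
Moreover, $\tilde p_\eps(u,s,x,y)\ge ch^{-d}$ if $|x-y_u|\le ch$.
\end{proposition}

The proof is given in Section \ref{PROOFS}. Together with \eqref{FLOW}, the proposition yields
\begin{equation}\label{NORMS}
\int|H_\eps|\,dx+\int|H_\eps|\,dy+(s-u)^{d/\alpha}|H_\eps|\le C(s-u)^{\omega-1}.
\end{equation}

\begin{proposition}[\textbf{Diagonal bounds}]\label{DIAG}
For each $(t,x)$ there is a function $p(t,s,x,y)$, continuous in $y$, which is the density of $X_s$, $t<s\le T$, for every solution started from $(t,x)$. It satisfies
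\[
p(t,s,x,y)\le C(s-t)^{-d/\alpha},\qquad |p-\tilde p|(t,s,x,y)\le C(s-t)^{\omega-d/\alpha}.
\]
\end{proposition}

\begin{proof}
For a family $\rho=(\rho_u)_{t<u\le T}$ of measures or densities, put
\[
(\rho\otimes H_\eps)_s(y)=\int_t^sdu\int\rho_u(dz)\,H_\eps(u,s,z,y).
\]
Let $P_u$ be the law of $X_u$ for some solution. For $\eps>0$, formula \eqref{ITO} gives
\[
\E(\chi\phi_\eps)(X_s-y)=\tilde p_\eps(t,s,x,y)+(P\otimes H_\eps)_s(y).
\]
Let $\eps\downarrow0$. The left side, as a density in $y$, tends weakly to $P_s$. For fixed $u<s$, the scale $h$ of Proposition \ref{KERNEL} is eventually independent of $\eps$, so $\tilde p_\eps\to\tilde p$ and $H_\eps\to H$ in $L^1(dy)$. By \eqref{NORMS} and dominated convergence, the right side converges in $L^1(dy)$. Thus $P_s$ has a density, and
\begin{equation}\label{DUHAMEL}
P_s=\tilde p(t,s,x,\cdot)+(P\otimes H)_s .
\end{equation}

Now consider the Borel functions $\rho_s(y)$, continuous in $y$, for which
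\[
|\rho|_s=\|\rho_s\|_1+(s-t)^{d/\alpha}\|\rho_s\|_\infty
\]
is bounded on $(t,T]$. The function $\tilde p(t,\cdot,x,\cdot)$ is one of them. By \eqref{NORMS}, the continuous function $y\mapsto\int\rho_u(z)H(u,s,z,y)\,dz$ has $L^1$ norm at most $C(s-u)^{\omega-1}\|\rho_u\|_1$. Its uniform norm is at most
\[
C(s-u)^{\omega-1}\min\big((s-u)^{-d/\alpha}\|\rho_u\|_1,\ \|\rho_u\|_\infty\big).
\]
One of $s-u$ and $u-t$ is at least $(s-t)/2$. So $\rho\otimes H$ is continuous in $y$, and
\begin{equation}\label{CONTR}
|\rho\otimes H|_s\le C\int_t^s(s-u)^{\omega-1}|\rho|_u\,du .
\end{equation}
For $\lambda$ large, $\rho\mapsto\tilde p+\rho\otimes H$ is therefore a contraction for the complete norm $\sup_se^{-\lambda s}|\rho|_s$. Let $p$ be its fixed point. Then $|p|_s\le C$, and \eqref{CONTR} gives $|p-\tilde p|_s\le C(s-t)^\omega$. The same map is also a contraction for $\sup_se^{-\lambda s}\|\rho_s\|_1$, on all families bounded in $L^1$. Hence \eqref{DUHAMEL} forces $P=p$.
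\end{proof}

\section{Proof of the Estimates}\label{PROOFS}

\subsection{Estimates on the Frozen Density}\label{S_FROZEN}

Let $m_a$ denote the image of $m$ under a matrix $a$. By \eqref{DOM} and \textbf{[H-5]}, we have, as measures,
\begin{equation}\label{KER}
\nu_u(x,dz)\le\bar q(|z|/\kappa)\,m_{\sigma(u,x)}(dz),\qquad
|\nu_u(x,\cdot)-\nu_u(x',\cdot)|\le C|x-x'|^\beta m .
\end{equation}
The next lemma is the only place where the geometry of $\mu$ is used.

\begin{lemma}\label{JUMP}
Let $\|a\|,\|a^{-1}\|\le\kappa$, and let $\lambda$ be $\alpha+\gamma$ or $\alpha+\gamma-\beta$. For all $h>0$ and $x\in\R^d$:
\begin{itemize}
\item[(a)] $\int(1\wedge|z|^2/h^2)\,m_a(dz)\le Ch^{-\alpha}$;
\item[(b)] $\int_{|z|>h}G^\lambda_h(x\pm z)\,m_a(dz)\le Ch^{-\alpha}G^\lambda_h(x)$;
\item[(c)] if $|f|+h^2|\nabla^2f|\le G^\lambda_h$, then
\[
\int|f(x+z)+f(x-z)-2f(x)|\,m_a(dz)\le Ch^{-\alpha}G^\lambda_h(x).
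\]
\end{itemize}
\end{lemma}

\begin{proof}
As $m_a$ is homogeneous of degree $-\alpha$, we may take $h=1$. Then (a) is clear.

Let $A$ be a set of diameter at most $r$, at distance $D>0$ from the origin. On $A$, the radius $|z|$ stays in an interval of length $r$, and the direction $z/|z|$ stays in a set of diameter $2r/D$. Hence $m(A)\le Cr^\gamma D^{-\alpha-\gamma}$. The same holds for $m_a$, because $a$ is bi-Lipschitz.

In (b) it is enough to treat the minus sign. If $|x|\le2$ or $|x-z|\ge|x|/2$, then $G_1^\lambda(x-z)\le CG_1^\lambda(x)$, and we use (a). If $|x|>2$, we cut the remaining ball $B(x,|x|/2)$ along the spheres $|x-z|=2^k$, $k\ge0$. It contributes at most
\[
C|x|^{-\alpha-\gamma}\sum_{k\ge0}2^{k\gamma}2^{-k\lambda}\le CG_1^\lambda(x),
\]
since $\gamma\le d<\lambda\le\alpha+\gamma$.

In (c), Taylor's formula bounds the integrand by $C|z|^2G_1^\lambda(x)$ for $|z|\le1$. So (c) follows from (a) and (b).
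\end{proof}

\begin{lemma}\label{FROZEN}
Let $g=g_u^\eps$ and $h=(s-u)^{1/\alpha}\vee\eps$. Then $|\nabla^kg|\le Ch^{-k}G_h$ for $k=0,1,2$, and $g(z)\ge ch^{-d}$ for $|z|\le ch$.
\end{lemma}

\begin{proof}
The L\'evy measure of $g$ is $N=\int_u^s\nu_v(y_v,\cdot)\,dv$. Let $\bar N$ be its restriction to $\{|z|>h\}$. Since $s-u\le h^\alpha$, Lemma \ref{JUMP} and \eqref{KER} give
\begin{equation}\label{NBOUND}
\int(1\wedge|z|^2/h^2)\,N(dz)\le C,\qquad G_h*\bar N\le CG_h .
\end{equation}
Separating the large jumps, we write $g=e^{-\bar N(\R^d)}\sum_{j\ge0}g_**\bar N^{*j}/j!$. The Fourier transform of $h^dg_*(h\,\cdot)$ is $e^{-\Psi}$, where
\[
\Psi(\xi)=\int_{|z|\le h}\big(1-\cos\langle\xi,z/h\rangle\big)N(dz)+\eps^2|\xi|^2/h^2 .
\]
We have $\Psi(\xi)\ge c|\xi|^\alpha-C$. If $h=\eps$, this comes from the last term. If $h^\alpha=s-u$, it comes from \textbf{[H-2]}, \textbf{[H-4]} and $\bar N(\R^d)\le C$. By \eqref{NBOUND}, each derivative of $\Psi$ of positive order is $O(1+|\xi|)$, uniformly in the parameters. So $e^{-\Psi}$ stays in a bounded subset of the Schwartz space, and so does its inverse Fourier transform. In particular $|\nabla^kg_*|\le Ch^{-k}G_h$. As $G_h*\bar N^{*j}\le C^jG_h$, summing the series proves the upper bounds.

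By \eqref{NBOUND} again, the positive function $\hat g$ is at least $c$ on $\{|\xi|\le1/h\}$. Thus $g(0)\ge ch^{-d}$, and the gradient bound extends this to $|z|\le ch$.
\end{proof}

\subsection{The Smoothing Property of $H$: Proof of Proposition \ref{KERNEL}}\label{S_KERNEL}

The bounds on $\tilde p_\eps$ follow from Lemma \ref{FROZEN}. Put $g=g^\eps_u$ and $z=x-y_u$. By \eqref{FT}, $\partial_ug=-\A_{u,y_u}g$. Therefore, with all functions evaluated at $z$,
\begin{align*}
H_\eps={}&\langle F(u,x)-F_0(u,y_u),\nabla(\chi g)\rangle+(\A_{u,x}-\A_{u,y_u})g\\
&+(1-\chi)\A_{u,y_u}g-\A_{u,x}\big((1-\chi)g\big).
\end{align*}
We check that each of the four terms is at most $Ch^{\beta-\alpha}G'_h(z)$ in absolute value. This suffices, because $h^{\beta-\alpha}\le(s-u)^{\omega-1}$. Note that $h\le C$.

The first term vanishes unless $\alpha>1$ and $|z|\le2$. It is then at most $Ch^{-1}G_h(z)$, and $\beta\le\alpha-1$. The second and third are at most $C|z|^\beta h^{-\alpha}G_h(z)$, by \eqref{KER}, Lemma \ref{JUMP}(c) and $1-\chi(z)\le|z|^\beta$. For the fourth, $f=(1-\chi)g$ vanishes on the unit ball, so
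\[
|f|+h^2|\nabla^2f|\le C\ind_{\{|\cdot|\ge1\}}G_h\le Ch^\beta G'_h ,
\]
and Lemma \ref{JUMP}(c) applies with $\lambda=\alpha+\gamma-\beta$.

Finally, \eqref{FT} is continuous in $(\eps,y)$ and bounded by $Ce^{-c(s-u)|\xi|^\alpha}$. By Fourier inversion, $g$ and $\A_{u,y_u}g$ depend continuously on $(\eps,y)$, in the uniform norm and with all their derivatives. This gives the continuity of $\tilde p_\eps$ and $H_\eps$. \qed

\subsection{Proof of Theorem \ref{UNIQ}: the Martingale Problem}\label{S_UNIQ}

We use the following standard fact, see \cite[Theorems 4.4.2 and 4.4.6]{EK}, applied to $(u,X_u)$. Suppose that from each starting point there is a solution, and that all solutions from that point have the same one dimensional marginals. Then the solution is unique, depends measurably on the starting point, and is strong Markov. By Proposition \ref{DIAG}, only existence remains to be proved.

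We follow the usual approximation scheme, as in \cite{Kr}. The approximating laws below are tight by Aldous' criterion \cite[Theorem VI.4.5]{JS}, since the jump coefficients are uniformly bounded and the drifts have uniform linear growth. Let $f\in C^2_c(\R^d)$.

Suppose first that $b$ is Lipschitz in space. Mollifying $\sigma$ in space gives equations with strong solutions. Their generators applied to $f$ converge uniformly to $L_uf$, which is bounded, and continuous in space. So every limit point solves the martingale problem.

For general $b$, let $b_n$ be its mollifications in space, let $X^n$ be the corresponding solutions, and let $X^\infty$ be a limit point. By Proposition \ref{DIAG}, the density of $X^n_u$ is at most $C(u-t)^{-d/\alpha}$, uniformly in $n$. This bound passes to $X^\infty_u$ for almost every $u$. Hence
\begin{multline*}
\sup_{n\le\infty}\E\int_t^T|\langle b_k-b,\nabla f\rangle|(u,X^n_u)\,du\\
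\le C\int_t^T1\wedge\Big((u-t)^{-d/\alpha}\|(b_k-b)(u,\cdot)\|_{L^1(\operatorname{supp}f)}\Big)du\underset{k\to\infty}{\longrightarrow}0 .
\end{multline*}
In the martingale identity for $X^n$ we may thus replace $b_n$ by $b_k$, let $n\to\infty$, and then let $k\to\infty$. So $X^\infty$ is a solution. \qed

\subsection{Proof of the Upper Bound}\label{S_UB}

Fix $(s,y)$ and $\eps\in(0,1]$. For $u\le s$, put $h_u=(s-u+\eps^\alpha)^{1/\alpha}$.

\begin{lemma}[\textbf{The barrier}]\label{BARRIER}
There are constants $K,M,C_0\ge1$ such that
\[
\Phi(u,x)=e^{C_0(s-u)}\,G_{Kh_u}(x-y_u)
\]
satisfies $(\partial_u+L_u)\Phi(u,x)\le0$ whenever $|x-y_u|\ge MKh_u$.
\end{lemma}

\begin{proof}
Put $\ell=Kh_u$ and $z=x-y_u$. At fixed $z$,
\[
\partial_uG_\ell(z)=-\frac1{\alpha h_u^\alpha}\Big((\alpha+\gamma)\frac{|z|^2}{\ell^2+|z|^2}-d\Big)G_\ell(z).
\]
Since $\alpha+\gamma>d$, there are $M\ge1$ and $c_0>0$, independent of $K$, such that this is at most $-c_0h_u^{-\alpha}G_\ell(z)$ for $|z|\ge M\ell$.

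Next, $|\nabla^kG_\ell(z)|\le C(\ell+|z|)^{-k}G_\ell(z)$ for $k=1,2$. So Lemma \ref{JUMP}(c) gives
\begin{align*}
|\langle F(u,x)-F_0(u,y_u),\nabla G_\ell(z)\rangle|+|\A_{u,x}G_\ell(z)|
&\le C\big(\Lambda+\|b\|_\infty\ell^{-1}+\ell^{-\alpha}\big)G_\ell(z)\\
&\le C_0\big(1+K^{-\alpha}h_u^{-\alpha}\big)G_\ell(z).
\end{align*}
Here we used that $b=0$ unless $\alpha>1$. The constant $C_0$ does not depend on $K$, and we choose $K$ with $C_0K^{-\alpha}\le c_0$.
\end{proof}

To reach the tempering, we also compare the tails of $X$ with those of $Z$.

\begin{lemma}\label{TAILS}
For $r\ge C$, we have $\PP(|Z_T|>r)\ge e^{-Cr\log r}$ and
\[
\PP^{t,x}\Big(\sup_{t\le u\le T}|X_u-x_u|\ge r\Big)\le C\,\PP(|Z_T|>cr).
\]
\end{lemma}

\begin{proof}
Throughout, $r$ is large. Fix $r_0>0$ with $\nu(|z|>r_0)>0$, and let $J=\sum_{u\le T}|\Delta Z_u|\ind_{\{|\Delta Z_u|>r_0\}}$. The number of nonzero terms is a Poisson variable, so $\PP(J>r)\ge e^{-Cr\log r}$.

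Let $e$ run over the $2d$ signed coordinate vectors. Then $J\le\sum_eJ_e$, where $J_e=\sum_{u\le T}\langle e,\Delta Z_u\rangle^+\ind_{\{|\Delta Z_u|>r_0\}}$. The variable $\langle e,Z_T\rangle-J_e$ is built from the jumps not counted in $J_e$. So it is independent of $J_e$, and it exceeds $-C$ with probability at least $1/2$. Therefore $\PP(J>r)\le C\,\PP(|Z_T|>cr)$. This proves the first claim.

By Gronwall's lemma, $\sup_u|X_u-x_u|\le C(1+J+\sup_u|Y_u|)$, where $Y$ is the integral of $\sigma(u,X_{u^-})$ against the compensated jumps of $Z$ of size at most $r_0$. For $\lambda>0$,
\[
\int_{|z|\le r_0}\big(\cosh(\lambda\kappa|z|)-1\big)\,\nu(dz)\le Ce^{\lambda\kappa r_0}.
\]
As $\nu$ is symmetric, $\exp\big(\lambda\langle e,Y_u\rangle-C(u-t)e^{\lambda\kappa r_0}\big)$ is then a supermartingale. The maximal inequality with $\lambda=(\log r)/(\kappa r_0)$ gives
\[
\PP\big(\sup_u|Y_u|>r\big)\le e^{-cr\log r}\le\PP(J>c'r)
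\]
for some $c'>0$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}(i)]
Let $V(u,z)=\eps^{-d}\,\PP^{u,z}(|X_s-y|\le\eps)$. By Proposition \ref{DIAG},
\[
V(u,z)\le C\min\big(\eps^{-d},(s-u)^{-d/\alpha}\big)\le Ch_u^{-d}.
\]
If a stopping time $S\ge t$ satisfies $S\le s$ on $\{|X_s-y|\le\eps\}$, the strong Markov property gives
\begin{equation}\label{STOP}
V(t,x)=\E^{t,x}\big[V(S,X_S);\,S\le s\big].
\end{equation}

\emph{Polynomial decay.} Let $S$ be the first $u\in[t,s]$ with $|X_u-y_u|\le MKh_u$, and $S=\infty$ if there is none. Since $h_s=\eps$, formula \eqref{STOP} applies. On $\{S\le s\}$ we have $V(S,X_S)\le Ch_S^{-d}\le C\Phi(S,X_S)$. By \eqref{ITO} and Lemma \ref{BARRIER},
\begin{equation}\label{POLY}
V(t,x)\le C\,\E^{t,x}\Phi(S\wedge s,X_{S\wedge s})\le C\Phi(t,x)\le CG_{h_t}(x-y_t)
\end{equation}
for all $t\le s$ and all $x$. Letting $\eps\to0$ and using \eqref{FLOW}, we obtain $p\le C\bar p$.

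\emph{Tempering.} Put $\varrho=R/(3\Theta)$, so that $|x_u-y_u|\ge3\varrho$ for all $u$. For bounded $R$, the bound $p\le C\bar p$ already implies \eqref{UB}, because $Z_T$ is unbounded. So let $\varrho$ be large, and in particular larger than $(T+1)^{1/\alpha}\ge h_u$.

Let now $S$ be the first $u\in[t,s]$ with $|X_u-x_u|\ge\varrho$. Again \eqref{STOP} applies, and \eqref{POLY} gives
\[
V(t,x)\le C\,\E^{t,x}\big[G_{h_S}(X_S-y_S);\,S\le s\big].
\]
If $|\Delta X_S|\le\varrho$, then $|X_S-y_S|\ge\varrho$. This event contributes at most
\[
Ch_t^{\alpha+\gamma-d}\varrho^{-\alpha-\gamma}\,\PP^{t,x}(S\le s).
\]
Before time $S$ we have $|X_u-y_u|\ge2\varrho$. So, by \eqref{COMP}, \eqref{KER} and Lemma \ref{JUMP}(b), the event $|\Delta X_S|>\varrho$ contributes at most
\begin{multline*}
C\,\E^{t,x}\int_t^{S\wedge s}\!\!\int_{|z|>\varrho}G_{h_u}(X_u-y_u+z)\,\nu_u(X_u,dz)\,du\\
\le C\,\bar q(\varrho/\kappa)\,\varrho^{-\alpha-\gamma}\int_t^sh_u^{\gamma-d}\,du
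\le C\,\bar q(\varrho/\kappa)\,h_t^{\alpha+\gamma-d}\varrho^{-\alpha-\gamma}.
\end{multline*}
We bound $\PP^{t,x}(S\le s)$ by Lemma \ref{TAILS} and let $\eps\to0$. This proves \eqref{UB}.

Finally, let $\bar q$ be doubling or exponential. Then $\bar q>0$ and $\bar q(r)\bar q(r')\le C\bar q(r+r')$. So $w=1/\bar q(|\cdot|)$ is locally bounded and satisfies $w(z+z')\le Cw(z)w(z')$. For such a function, $\E w(Z_T)<\infty$ if and only if $\int_{|z|>1}w\,d\nu<\infty$, see \cite[Theorem 25.3]{Sa}. The latter holds by \eqref{DOM}. Markov's inequality now gives \eqref{TAIL} with $Q=\bar q$.
\end{proof}

\subsection{Proof of the Lower Bound}\label{S_LB}

Recall that $h=(s-t)^{1/\alpha}$. The Chapman--Kolmogorov equation holds at every $y$, since $p$ is bounded and continuous in that variable.

\emph{Near the diagonal.} By Propositions \ref{KERNEL} and \ref{DIAG}, there are $T_0,\delta_0>0$ such that $p\ge ch^{-d}$ when $s-t\le T_0$ and $|x-y_t|\le\delta_0h$. To remove the restriction on $s-t$, cut $[t,s]$ into $n=\lceil T/T_0\rceil$ equal intervals $[t_j,t_{j+1}]$, and put $\delta_1=\delta_0n^{-1/\alpha}/(1+\Theta)$. The short time bound applies from any point within $\delta_1h$ of $y_{t_j}$ to any point within $\delta_1h$ of $y_{t_{j+1}}$. Integrating over the $n-1$ intermediate balls, we get
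\begin{equation}\label{NEAR}
p(t,s,x,y)\ge ch^{-d}\qquad\text{if }|x-y_t|\le\delta_1h,\quad 0\le t<s\le T.
\end{equation}
This proves \eqref{LB} when $D:=|x-y_t|\le\delta_1h$.

\emph{Following the flow.} Let $0<\ell\le T^{1/\alpha}$ and $f(v,\cdot)=1-\chi\big(2(\cdot-\theta_{v,u}(z))/\ell\big)$. By \textbf{[H-3]} and Lemma \ref{JUMP}(a), $|(\partial_v+L_v)f|\le C\ell^{-\alpha}$. Apply \eqref{ITO}, stopping when $|X_v-\theta_{v,u}(z)|\ge\ell$. We find $\delta_2>0$ such that
\begin{equation}\label{STAY}
\PP^{u,z}\big(|X_v-\theta_{v,u}(z)|<\ell\ \text{ for all }u\le v\le(u+\delta_2\ell^\alpha)\wedge T\big)\ge\tfrac12 .
\end{equation}

\emph{One large jump.} Let $D>\delta_1h$. Put $\ell=\delta h$ and $\tau=\delta\min\big(\ell^\alpha,r/(\Lambda D)\big)$. Since $r\ge c_*h$, we can fix a constant $\delta\le\delta_2\wedge\frac12$ so small that
\[
3\ell\le D/\Theta,\qquad \ell+\Lambda\Theta D\tau\le r,\qquad (1+\Theta)\ell\le\delta_1(s-t-\tau)^{1/\alpha}.
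\]
Let $S$ be the first time at which $|X_u-x_u|\ge\ell$. For $u<S\wedge(t+\tau)$, consider $w=y_u-X_u$. By \eqref{FLOW},
\[
|w-(y_t-x)|<\ell+\Lambda\Theta D\tau\le r,\qquad 0<|w|\le CD.
\]
Thus $w\in A_{low}$, and \textbf{[H-LB]} gives
\[
\nu_u\big(X_u,B(w,\ell)\big)\ge\nu\big(B(\sigma(u,X_u)^{-1}w,\ell/\kappa)\big)\ge c\,\ell^\gamma\,\underline q(CD)\,D^{-\alpha-\gamma}=:I .
\]
Since $|x_u-y_u|\ge3\ell$, a jump into $B(y_u,\ell)$ at a time $u\le S$ can only occur at $u=S$. So \eqref{COMP} and \eqref{STAY} give
\[
\PP^{t,x}\big(S\le t+\tau,\ |X_S-y_S|<\ell\big)\ge I\,\E^{t,x}[(S-t)\wedge\tau]\ge I\tau/2 .
\]
Apply \eqref{STAY} once more, from $(S,X_S)$. It shows that $|X_{t+\tau}-y_{t+\tau}|\le(1+\Theta)\ell$ with probability at least $I\tau/4$. By \eqref{NEAR},
\begin{align*}
p(t,s,x,y)&=\E^{t,x}p(t+\tau,s,X_{t+\tau},y)\ge ch^{-d}I\tau\\
&\ge c\,\frac{h^{\alpha+\gamma-d}}{D^{\alpha+\gamma}}\,\underline q(CD)\min\Big(1,\frac r{\Lambda(s-t)D}\Big).
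\end{align*}
As $D\asymp R$, this proves \eqref{LB} and completes the proof of Theorem \ref{MAIN}. \qed

\begin{remark}[Counterexamples]\label{COUNTER}
If $W$ is a symmetric $\alpha$-stable vector, then $\lambda^\alpha\PP(W/\lambda\in\cdot)$ converges vaguely on $\R^d\setminus\{0\}$ to its L\'evy measure as $\lambda\to\infty$, see \cite[Corollary 8.9]{Sa}. So a bound of order $|z|^{-d-\alpha}$ on the density of $W$ passes to its L\'evy measure. Taking $X=Z$ stable shows that the density in \textbf{[H-1a]} has to be bounded.

Now let $d=2$, $\alpha>1$, $A_{low}=\{z_1z_2>0\}$ and $\nu(dz)=\ind_{A_{low}}(z)|z|^{-2-\alpha}dz$. Take $\bar q=\underline q=1$ and $X_0=0$. In the two examples below, \textbf{[H]} holds and $W=\theta_{0,1}(X_1)$ is stable. The lower bound as printed in \cite{H} would make its L\'evy density at least $c|z|^{-2-\alpha}$ almost everywhere on $A_{low}$.

First take $F=0$ and $\sigma=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Then $\sigma A_{low}\subset A_{low}$, but the L\'evy density of $W$ vanishes on an open part of $A_{low}$. So \textbf{[H-LB]} has to be stated with $\sigma^{-1}$.

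Next take $\sigma=I$ and $F(x)=(-x_2,x_1)$, and let $O_u$ be the rotation of angle $u$. Then $W=\int_0^1O_{-u}\,dZ_u$ has L\'evy density $|z|^{-2-\alpha}\int_0^1\ind_{A_{low}}(O_uz)\,du$. The integral tends to $0$ as $\arg z\uparrow\pi/2$. So the last factor in \eqref{LB} cannot be dropped.
\end{remark}

\end{document}
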